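\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HH}{HH}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\title[On Kronecker chains and Hochschild cohomology]{On Kronecker chains and the first Hochschild cohomology of a non-wild algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisele and Raedschelders showed that, away from characteristic two, the radical preserving first Hochschild cohomology of a non-wild algebra splits into a solvable Lie algebra and copies of $\fsl_2$, one for each class of maximal Kronecker chains with standard relations. We give a short proof of this theorem, starting from the definition of wildness. One five-subspace construction and one determinant replace the classifications of tame local and two-point algebras and the case analysis of the original argument.
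\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derivations of an associative algebra $A$, taken modulo the inner ones, form the first Hochschild cohomology $\HH^1(A)$. This is a Lie algebra under the commutator, and it is natural to ask how far its structure is constrained by the representation theory of $A$. After computing it for gentle algebras, Chaparro, Schroll and Solotar raised the following problem.

\begin{ques}[{\cite[\S 1]{CSS}}]\label{ques}
Apart from exceptions of small dimension, do all tame finite-dimensional algebras have solvable $\HH^1$?
\end{ques}

Eisele and Raedschelders \cite{ER} settled it by means of a structure theorem, which produces exceptions of arbitrarily large dimension. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Non-wild algebras}
Let $\Der_{\rad}(A)$ consist of the derivations which map $\rad(A)$ into itself, and put $\HH^1_{\rad}(A)=\Der_{\rad}(A)/\Inn(A)$. In characteristic zero this is all of $\HH^1(A)$, by \cite[Theorem 4.2]{Ho}.

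\begin{thm}[{\cite[Theorem 1.2]{ER}}; see Theorem \ref{thm:main}]\label{thm:intro}
Let $k$ be algebraically closed of characteristic different from two, and suppose that the finite-dimensional algebra $A=kQ/I$ is not wild. If $A$ has exactly $m$ equivalence classes of maximal Kronecker chains with standard relations, then
\[
\HH^1_{\rad}(A)\cong \fsl_2^{\oplus m}\oplus\mathfrak r
\]
as Lie algebras, for some solvable Lie algebra $\mathfrak r$.
\end{thm}

The terminology is recalled in Definitions \ref{def:chain} and \ref{def:standard}. Informally, such a chain is a succession of double arrows which multiply with one another like the generators of an exterior algebra, and which annihilate all other arrows.

\subsection{Proof of Theorem \ref{thm:intro}}
The argument rests on two observations. The first is the only place where the representation type enters. If $a,b$ are parallel arrows of a non-wild algebra, starting at the vertex $i$, then
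\[
e_i\rad^2(A)=v\rad(A)\quad\text{for some } v\in V=ka\oplus kb.
\]
Otherwise we can glue copies of five modules of the form $e_iA/vA$ along simple submodules, and obtain a wild family (Proposition \ref{prop:generic}). The construction is the same whether or not the vertices involved are distinct.

For the second, work modulo $\rad^3(A)$, and let $W$ be the span of the arrows between two vertices, with $VW\neq0$. The first observation gives $VW=vW$. If $VW$ had the same dimension as $W$, the determinant of multiplication $W\to VW$ would be a non-zero linear or quadratic form on $V$. No such form is $\fsl_2$-invariant. So when derivations induce $\fsl_2$ on $V$, the product is an invariant pairing of two planes into a line (Lemma \ref{lem:det}). In suitable bases such a pairing is alternating, and this is what the standard relations express.

\subsection{Relation to other work}
The only earlier proof of Theorem \ref{thm:intro} known to us is that of \cite{ER}. It passes through separated quivers and the representation type of hereditary algebras, and it invokes the classifications of Ringel \cite{Ri1} and of Br\"ustle and Han \cite{BH}. It then finds the relations by separate computations for two loops, two consecutive double arrows, a double arrow next to a single one, and a cycle of two double arrows. Proposition \ref{prop:generic} and Lemma \ref{lem:det} take the place of all of this.

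We use no result of \cite{ER}, but we keep several of its ideas: constraining the relations by an action of $\fsl_2$, matching bases along a chain by means of this action, lifting relations from $A/\rad^3(A)$ by Nakayama's lemma, and the derivations $\sigma_C$ of \S\ref{sec:if}. The facts in \S\ref{sec:lie} are well known. Versions of them appear in \cite{ER} and in work of Linckelmann and Rubio y Degrassi \cite{LR}, who show that $\HH^1(A)$ modulo its solvable radical is a sum of copies of $\fsl_2$ if $Q$ has no loops and no triple arrows. Further solvability criteria are given in \cite{RSS}. Encoding two operators by a system of subspaces is classical, see Brenner \cite{Br}, and gluing along a simple module is the device behind one-point (co)extensions, see \cite{Ri2}.

\subsection{Conventions}
The field $k$ is algebraically closed. We write $A=kQ/I$ with $Q$ finite and $I$ admissible, $J=\rad(A)$, and $e_i$ for the idempotent at $i\in Q_0$. Paths compose from left to right, and modules over associative algebras are right modules unless otherwise stated. The \emph{arrow space} $V(i,j)\subseteq A$ is the span of the arrows from $i$ to $j$, so that
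\[
A=kQ_0\oplus\bigoplus_{i,j}V(i,j)\oplus J^2 .
\]
A bar denotes the image of an arrow space, or of one of its elements, in $J/J^2$. Products of barred objects are taken in $\gr A=\bigoplus_n J^n/J^{n+1}$.

\section{The action of derivations on arrows}\label{sec:lie}

Let $D$ be the Lie algebra of all $\delta\in\Der_{\rad}(A)$ with $\delta(e_i)=0$ for every $i$. It acts by derivations on $\gr A$, preserving each $e_i(J^n/J^{n+1})e_j$. In particular $\bar V$ is a $D$-module for every arrow space $V$.

\begin{lem}\label{lem:inner}
The map $D\to\HH^1_{\rad}(A)$ is surjective. An element of its kernel acts by a scalar on each $\bar V$.
\end{lem}
\begin{proof}
Given $\delta\in\Der_{\rad}(A)$, put $z=\sum_i\delta(e_i)e_i$. From $e_j\delta(e_i)=\delta(e_je_i)-\delta(e_j)e_i$ we get $e_jz=\delta(e_j)e_j-\delta(e_j)$. Hence $[z,e_j]=\delta(e_j)$, and $\delta-[z,-]\in D$. For the second claim, if $c\in\sum_i c_ie_i+J$ with $c_i\in k$, then $[c,-]$ acts on $e_i(J/J^2)e_j$ by $c_i-c_j$.
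\end{proof}

A Lie algebra $\fp$ is \emph{perfect} if $\fp=[\fp,\fp]$. A finite-dimensional Lie algebra without non-zero perfect subalgebras is solvable, since its derived series stabilises at a perfect subalgebra.

\begin{lem}\label{lem:perfect}
Let $\fp\subseteq D$ be a perfect subalgebra.
\begin{enumerate}
\item On any finite-dimensional module $U$, the elements of $\fp$ have trace zero. If $\dim U\le 2$ and the action is non-zero, then $\dim U=2$ and the image of $\fp$ is $\fsl(U)$.
\item If $\fp$ acts as zero on $\bar V$ for every arrow space $V$, then $\fp=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Commutators have trace zero, and a non-zero perfect Lie algebra has dimension at least three. This gives (1). In (2), the Leibniz rule shows that $\fp$ maps $J^n$ into $J^{n+1}$ for all $n\geq 0$. So $\fp$ is nilpotent as well as perfect.
\end{proof}

\section{Parallel arrows in non-wild algebras}\label{sec:wild}

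Let $R=k\langle x,y\rangle$. Following \cite{Dr}, the algebra $A$ is \emph{wild} if there is an $R$-$A$-bimodule $B$, free of finite rank over $R$, such that the functor $-\otimes_RB$ on finite-dimensional $R$-modules preserves indecomposability and sends non-isomorphic modules to non-isomorphic modules. By $k$-duality and $R\cong R^{\mathrm{op}}$, the algebra $A$ is wild if and only if $A^{\mathrm{op}}$ is.

The first part of the next proposition is usually read off from the separated quiver. Our proof gives both parts at once.

\begin{prop}\label{prop:generic}
Let $A$ be non-wild, and let $a,b$ be distinct arrows from $i$ to $j$, where $i=j$ is allowed.
\begin{enumerate}
\item No other arrow starts at $i$, and no other arrow ends at $j$.
\item There is $v\in ka\oplus kb$ such that $e_iJ^2=vJ$.
\end{enumerate}
In particular, all arrow spaces of a non-wild algebra have dimension at most two.
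\end{prop}
\begin{proof}
The claim about $j$ follows from the one about $i$, applied to $A^{\mathrm{op}}$. Let $\fa\supseteq J^2$ be the ideal spanned by the paths of positive length other than $a$ and $b$. For $\lambda\in k$ put
\[
v_\lambda=b-\lambda a,\qquad L_\lambda=e_iA/v_\lambda A,
\]
and let $u_\lambda\in L_\lambda$ be the class of $e_i$. It suffices to find $\lambda$ with $u_\lambda\fa=0$. Indeed, then $v_\lambda J\subseteq e_iJ^2\subseteq e_i\fa\subseteq kv_\lambda+v_\lambda J$. As $v_\lambda\notin\fa$, this gives $e_i\fa=e_iJ^2=v_\lambda J$, which proves both assertions.

Suppose there is no such $\lambda$. For each $\lambda$, choose a path $p\in\fa$ of maximal length with $u_\lambda p\neq0$. Maximality gives
\begin{equation}\label{eq:max}
u_\lambda pJ=0\quad\text{and}\quad u_\lambda Jp=0 .
\end{equation}
Only finitely many paths are non-zero in $A$, so the same $p$ is chosen for five distinct scalars $\lambda_1,\dots,\lambda_5$. Put $L=\bigoplus_{r=1}^5 L_{\lambda_r}$. For an $R$-module $M$ and $\mathbf z\in M^5$ write $[\mathbf z]=\sum_r z_r\otimes u_{\lambda_r}\in M\otimes_kL$, and define
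\begin{align*}
K(M)&=\{(z,\;z',\;z+z',\;z+z'x,\;z+z'y)\mid z,z'\in M\}\subseteq M^5,\\
F(M)&=(M\otimes_kL)\big/[K(M)]p .
\end{align*}
The subspace $[K(M)]p$ is an $A$-submodule by \eqref{eq:max}. The left $R$-module $K(R)$ is generated by $(1,0,1,1,1)$ and $(0,1,1,x,y)$, and $F\cong-\otimes_RF(R)$. If we extend the five elements $u_{\lambda_r}p$ to a basis of $L$, the two relations defining $F(R)$ just eliminate the first two of them. So $F(R)$ is free of finite rank over $R$.

We now recover $M$ from $F(M)$. As $p\in\fa\subseteq J$, the map $\mathbf z\mapsto[\mathbf z]$ identifies $M^5$ with the top $F(M)/F(M)J$. The action of $A$ singles out six subspaces of this top.
\begin{itemize}
\item The module $L/L\fa$ has basis $u_{\lambda_r},u_{\lambda_r}a$ $(1\le r\le 5)$. Multiplication by $v_{\lambda_s}$ induces the map
\[
M^5\to F(M)/F(M)\fa=M\otimes_k L/L\fa,\qquad
\mathbf z\mapsto\sum_r(\lambda_r-\lambda_s)\,z_r\otimes u_{\lambda_r}a .
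\]
Its kernel is the $s$-th summand of $M^5$.
\item By \eqref{eq:max} we have $F(M)Jp=0$, so multiplication by $p$ induces a map $M^5\to F(M)$. Its kernel is $K(M)$, because the $u_{\lambda_r}p$ are linearly independent.
\end{itemize}
Hence a homomorphism $\varphi\colon F(M)\to F(M')$ induces on tops a map $g_1\oplus\dots\oplus g_5$ which sends $K(M)$ into $K(M')$. Taking $z'=0$ gives $g_1=g_3=g_4=g_5$. Taking $z=0$ then shows that $g_2$ is the same map $g$, and that $g$ commutes with $x$ and $y$.

If $\varphi$ is an isomorphism, so is $g\colon M\to M'$. If $M=M'$ is finite-dimensional and indecomposable and $\varphi$ is idempotent, then $g$ is $0$ or $1$. One of the idempotents $\varphi$ and $1-\varphi$ then has image in $F(M)J$, so it is nilpotent and therefore zero. Thus $F(M)$ is indecomposable. This makes $A$ wild, a contradiction.
\end{proof}

This already gives the solvability criteria of \cite[Theorem 4.4]{ER}.

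\begin{cor}
Let $A$ be non-wild. If $Q$ has no parallel arrows, or if $k$ has characteristic two, then $\HH^1_{\rad}(A)$ is solvable.
\end{cor}
\begin{proof}
In characteristic two $\fsl_2$ is not perfect. So in either case Lemma \ref{lem:perfect} shows that $D$ has no non-zero perfect subalgebra.
\end{proof}

\section{Kronecker chains and copies of \texorpdfstring{$\fsl_2$}{sl2}}

From now on $A$ is non-wild and $\operatorname{char}(k)\ne2$. We begin with the definitions from \cite[\S5]{ER}.

\begin{defn}\label{def:chain}
A \emph{Kronecker chain} is a sequence $C=((a_1,b_1),\dots,(a_n,b_n))$ of pairs of parallel arrows, all $2n$ arrows being distinct, whose spans $V_r=ka_r\oplus kb_r$ satisfy $V_rV_{r+1}\neq0$ for $1\le r<n$. The order within a pair is disregarded. A chain is \emph{maximal} if it is not a proper part of another one. Two maximal chains are \emph{equivalent} if they differ by a cyclic rotation.
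\end{defn}

\begin{defn}\label{def:standard}
A maximal Kronecker chain $C$ has \emph{standard relations} if the following hold in $A$ once each $(a_r,b_r)$ is replaced by a suitable basis of $V_r$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $V_rc=cV_r=0$ for all $r$ and all arrows $c$ outside $C$.
\item\label{S2} $a_ra_{r+1}=b_rb_{r+1}=a_rb_{r+1}+b_ra_{r+1}=0$ for $1\le r<n$.
\item\label{S3} $a_na_1=b_nb_1=a_nb_1+b_na_1=0$.
\end{enumerate}
\end{defn}

Choosing new bases of the arrow spaces is what \cite{ER} calls an isomorphism by base change.

\begin{thm}\label{thm:main}
Let $C_1,\dots,C_m$ represent the equivalence classes of maximal Kronecker chains with standard relations. Then $\HH^1_{\rad}(A)$ is the direct sum of $m$ ideals isomorphic to $\fsl_2$ and a solvable ideal.
\end{thm}

\subsection{Outline and notation}\label{sec:outline}
Consider the directed graph whose vertices are the two-dimensional arrow spaces, with an edge $V\to W$ whenever $VW\ne0$. By Proposition \ref{prop:generic}(1), at most one edge enters and at most one edge leaves each vertex. So every connected component is an oriented line or an oriented cycle, possibly with a single vertex, and the components correspond exactly to the equivalence classes of maximal Kronecker chains. In particular, inequivalent maximal chains have no arrow in common.

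Given a chain with bases $a_r,b_r$ and a vector $v=(\alpha,\beta)\in k^2$, write $v_r=\alpha a_r+\beta b_r\in V_r$. By Proposition \ref{prop:generic}(1), $V_rV_s=0$ unless $s\equiv r+1 \pmod n$. Hence \ref{S2} and \ref{S3} together say that $v_rv_s=0$ for all $v,r,s$. Equivalently,
\begin{equation}\label{eq:alt}
v_rw_s=\det(v,w)\,a_rb_s\qquad\text{for all }v,w\in k^2\text{ and all }r,s.
\end{equation}

We will see that derivations induce $\fsl_2$ on a chain if (\S\ref{sec:if}) and only if (\S\ref{sec:onlyif}) it has standard relations. The theorem is deduced in \S\ref{sec:proof}.

\subsection{From standard relations to derivations}\label{sec:if}
Let $C$ be a maximal chain with standard relations, and fix bases as in Definition \ref{def:standard}. For $X\in\fsl_2$, let $\sigma_C(X)$ be the linear endomorphism of $A$ which sends $v_r$ to $(Xv)_r$ for all $v$ and $r$, and which kills $kQ_0$, $J^2$ and the arrows outside $C$. The map $\sigma_C$ is injective and respects commutators.

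\begin{prop}\label{prop:if}
\leavevmode
\begin{enumerate}
\item $\sigma_C(X)\in D$ for all $X\in\fsl_2$.
\item For every $\delta\in D$ there are $X\in\fsl_2$ and an inner derivation $\iota\in D$, vanishing on the arrows outside $C$, such that $\delta-\iota-\sigma_C(X)$ restricts to a scalar on each $V_r\subseteq A$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:alt}, each trilinear map $(u,v,w)\mapsto u_rv_sw_t$ on $k^2$ is alternating, hence zero. Together with \ref{S1} this gives
\begin{equation}\label{eq:cube}
V_rJ^2=J^2V_r=0 .
\end{equation}

(1) The map $\sigma=\sigma_C(X)$ is a $kQ_0$-bimodule map with values in $\sum_rV_r$, and it kills $kQ_0$ and $J^2$. So the Leibniz rule amounts to $\sigma(c)c'+c\,\sigma(c')=0$ for $c,c'\in J$. If $c$ or $c'$ lies in $J^2$ or is an arrow outside $C$, both terms vanish by \eqref{eq:cube} and \ref{S1}. For $c=v_r$ and $c'=w_s$ the sum is
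\[
\bigl(\det(Xv,w)+\det(v,Xw)\bigr)a_rb_s=\operatorname{tr}(X)\det(v,w)\,a_rb_s=0 .
\]

(2) Let $V_r=V(i,j)$. By Proposition \ref{prop:generic}(1), a non-trivial path from $i$ to $j$ begins and ends with an arrow of $V_r$. So \eqref{eq:cube} gives $\delta(V_r)\subseteq e_iJe_j=V_r\oplus V_rV_r$. If $V_rV_r=0$ for all $r$, take $\iota=0$. Otherwise $n=1$, and $C$ is a pair of loops forming a connected component of $Q$. In that case $V_1V_1=ka_1b_1$ and $[u_1,v_1]=2\det(u,v)a_1b_1$. Every linear form on $k^2$ equals $2\det(u,-)$ for some $u$, so we can choose $\iota=[u_1,-]$ such that $\delta-\iota$ preserves $V_1$.

Now $\delta-\iota$ acts on each $V_r$ by a matrix $X_r$. Applying it to $v_rv_{r+1}=0$, where $r<n$, gives
\[
\det\bigl(v,(X_{r+1}-X_r)v\bigr)\,a_rb_{r+1}=0 .
\]
Here $a_rb_{r+1}\neq0$, since it spans $V_rV_{r+1}$. So every non-zero $v$ is an eigenvector of $X_{r+1}-X_r$, which is therefore scalar. Take $X=X_1-\frac12\operatorname{tr}(X_1)\operatorname{id}$.
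\end{proof}

\subsection{From derivations to standard relations}\label{sec:onlyif}
Fix a perfect subalgebra $\fp\subseteq D$, and call an arrow space $V$ \emph{active} if the action of $\fp$ on $\bar V$ is non-zero. By Lemma \ref{lem:perfect}(1), $\bar V$ is then two-dimensional and the image of $\fp$ is $\fsl(\bar V)$. In particular $\bar V$ is a simple self-dual $\fp$-module.

\begin{lem}\label{lem:det}
Let $V,W$ be arrow spaces with $\bar V\bar W\neq0$, at least one of them active. Then $\dim\bar V\bar W=1$ and $\bar V\cong\bar W$ as $\fp$-modules. In particular, both are active.
\end{lem}
\begin{proof}
Passing to $A^{\mathrm{op}}$ if necessary, assume that $V$ is active. For $u\in\bar V$ let $\mu(u)\colon\bar W\to\bar V\bar W$ be left multiplication by $u$. By Proposition \ref{prop:generic}(2), some $\mu(u)$ is surjective. Hence
\[
1\le\dim\bar V\bar W\le\dim\bar W\le2 .
\]

Suppose that both spaces have the same dimension $d$. With respect to fixed bases, $f(u)=\det\mu(u)$ is then a non-zero form of degree $d$ on $\bar V$. For $\delta\in\fp$, the Leibniz rule reads
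\[
\mu(u+\varepsilon\,\delta u)=(1+\varepsilon\delta)\circ\mu(u)\circ(1-\varepsilon\delta)\qquad\text{over }k[\varepsilon]/(\varepsilon^2).
\]
The outer factors have determinant one, because $\delta$ has trace zero on $\bar V\bar W$ and on $\bar W$. So $f$ is invariant under $\fsl(\bar V)$. In coordinates $s,t$ on $\bar V$ this gives $s\,\partial_tf=t\,\partial_sf=0$, and hence $d\cdot f=s\,\partial_sf+t\,\partial_tf=0$. This is impossible, since $d\in\{1,2\}$ is invertible in $k$.

Therefore $\dim\bar W=2$, and $\bar V\bar W$ is a one-dimensional, hence trivial, $\fp$-module. Multiplication now defines a non-zero homomorphism $\bar W\to\bar V^*\cong\bar V$. As $\bar V$ is simple of dimension two, it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:onlyif}
Every active arrow space belongs to a maximal Kronecker chain with standard relations.
\end{prop}
\begin{proof}
Choose bases of the active spaces such that $\fp$ acts on $\bar V$ and $\bar W$ by the same matrices whenever these modules are isomorphic. Write $v_V\in V$ for the element with coordinates $v\in k^2$. If $V,W$ are active and $\bar V\bar W\neq0$, then by Lemma \ref{lem:det} the product $(v,w)\mapsto\bar v_V\bar w_W$ is an $\fsl_2$-invariant bilinear form on $k^2$. By Schur's lemma it is a multiple of $\det$. Thus
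\begin{equation}\label{eq:gralt}
\bar v_V\bar v_W=0\qquad\text{for all active }V,W\text{ and all }v\in k^2 .
\end{equation}

It follows that a product $\bar U\bar V\bar W$ of three arrow spaces vanishes as soon as one factor is active. For otherwise all three would be active by Lemma \ref{lem:det}, and \eqref{eq:gralt} would give a non-zero alternating trilinear map on $k^2$. If $V=V(i,j)$ is active, Proposition \ref{prop:generic}(1) now yields $e_iJ^3=e_iJ^4$ and $J^3e_j=J^4e_j$. Since $J$ is nilpotent, $e_iJ^3=J^3e_j=0$. So for every arrow space $W$ the natural maps $VW\to\bar V\bar W$ and $WV\to\bar W\bar V$ are bijective.

Consequently, \eqref{eq:gralt} holds in $A$ itself, and by Lemma \ref{lem:det} the product in $A$ of an active and an inactive arrow space is zero in either order. A maximal chain containing an active space therefore consists of active spaces, and satisfies \ref{S2} and \ref{S3}. An arrow space which has non-zero product with a member of this chain is active, hence two-dimensional, and so belongs to the chain by \S\ref{sec:outline}. This is \ref{S1}.
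\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Call an arrow space \emph{standard} if it belongs to one of $C_1,\dots,C_m$. Consider the subalgebras
\[
\mathfrak s=\sum_{l=1}^m\sigma_{C_l}(\fsl_2),\qquad
\mathfrak t=\{\delta\in D\mid \delta\text{ restricts to a scalar on each standard }V\subseteq A\}
\]
of $D$. The chains are disjoint, so $\mathfrak s\cong\fsl_2^{\oplus m}$.

By Lemma \ref{lem:inner} and Proposition \ref{prop:if}(2), applied to one chain after another, the natural linear map $\mathfrak s\oplus\mathfrak t\to\HH^1_{\rad}(A)$ is surjective. If $(\sigma,\delta)$ is in its kernel, then by Lemma \ref{lem:inner} the derivation $\sigma$ acts by a scalar on each standard $\bar V$. Since $\fsl_2$ contains no non-zero scalar matrix, $\sigma=0$. So $\HH^1_{\rad}(A)=\mathfrak s\oplus\mathfrak r$ as vector spaces, where $\mathfrak r$ is the image of $\mathfrak t$.

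Next, any $\sigma\in\mathfrak s$ and $\delta\in\mathfrak t$ commute. It suffices to check this on arrow spaces, and on the standard ones it is clear. On any other arrow space $W$ both composites vanish, because $\delta(W)\subseteq W+J^2$ and $\sigma(W+J^2)=0$. Hence $\mathfrak s\oplus\mathfrak r$ is a direct sum of Lie algebras.

Finally, let $\fp\subseteq\mathfrak t$ be perfect. On the standard arrow spaces it acts by scalars, and hence as zero. By Proposition \ref{prop:onlyif} no other arrow space is active either, so $\fp=0$ by Lemma \ref{lem:perfect}(2). Thus $\mathfrak t$ is solvable, and so is $\mathfrak r$. \qed

\subsection{Two examples}
Both algebras below are special biserial, and so are not wild.
\begin{enumerate}
\item For the exterior algebra $A=k\langle a,b\rangle/(a^2,b^2,ab+ba)$ we have $m=1$ and $\dim\mathfrak t=1$, and $\HH^1_{\rad}(A)\cong\fsl_2\oplus k$. Here $\mathfrak s$ is not an ideal of $D$: it fails to commute with the derivations sending $a$ and $b$ to multiples of $ab$. These are the inner derivations $\iota$ of Proposition \ref{prop:if}.
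\item Let $A$ be the radical square zero algebra with quiver $1\rightrightarrows2\to\cdots\to n$. Again $m=1$, and every element of $\mathfrak t$ is inner, so $\HH^1_{\rad}(A)\cong\fsl_2$. As observed in \cite[\S6]{ER}, letting $n$ grow gives a negative answer to Question \ref{ques}.
\end{enumerate}

\end{document}
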